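\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Zbb}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\title[Perverse coherent aisles and torsion classes]{Perverse coherent aisles and torsion classes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

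\begin{abstract}
Vit\'oria described the perverse coherent t-structures of Deligne, Arinkin and Bezrukavnikov on a smooth projective scheme by means of torsion classes cogenerated by graded injective modules. We deduce this description from two elementary lemmas, with no smoothness assumption. A direct construction of truncation triangles also gives a short proof that these t-structures arise by iterated tilting.
\end{abstract}

\maketitle

\section{Introduction}

Giving a t-structure on a triangulated category $\Dcal$ (\cite{BBD}) amounts to giving its \textit{aisle}. This is a strictly full subcategory $\Ucal$, closed under direct summands, such that
\begin{enumerate}
\item $\Ucal[1]\subseteq\Ucal$;
\item every object $F$ of $\Dcal$ receives a morphism $U\to F$, with $U\in\Ucal$, whose cone lies in $\Ucal^\perp:=\{V\in\Dcal:\Hom(\Ucal,V)=0\}$.
\end{enumerate}
The \textit{heart} of the t-structure is the abelian category $\Ucal\cap(\Ucal[1])^\perp$. In a derived category we write $H_0^i$ for the cohomology of complexes, $\Dcal_0^{\leq n}$ for the subcategory of complexes without cohomology in degrees above $n$, and $\tau_0^{\leq n}$, $\tau_0^{\geq n}$ for the usual truncations.

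Consider a projective scheme $X$ over a field $\Kbb$, with set of points $X^{top}$. A function $p:X^{top}\to\Zbb$ is called a \textit{perversity} if
\begin{equation}\label{perversity}
0\leq p(y)-p(x)\leq \dim\bar{x}-\dim\bar{y}\quad\text{whenever } y\in\bar{x}.
\end{equation}
Writing $i_x$ for the canonical morphism $Spec(k(x))\to X$, we attach to $p$ the subcategory
\[
\Dcal^{p,\leq 0}=\{F\in\Dcal^b(coh(X)):\ Li_x^*(F)\in\Dcal_0^{\leq p(x)},\ \forall x\in X^{top}\}.
\]
By a theorem of Deligne, Arinkin and Bezrukavnikov (\cite{ArBe}, \cite{Be}), this is an aisle in $\Dcal^b(coh(X))$ for every perversity $p$. The purpose of this note is to give a short proof of the following result, which for $X$ smooth and $\Kbb$ algebraically closed is the main theorem of Vit\'oria's paper (\cite{Vi}, theorem 4.6).

\medskip
\noindent\textbf{Theorem} (Theorem \ref{main})
\textit{Let $p$ be a perversity on a projective $\Kbb$-scheme $X$ whose homogeneous coordinate ring $R=\Gamma_*(X)$ is noetherian, connected, positively graded and generated in degree $1$. For $j\in\Zbb$, put
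\[
E_j=\prod_{p(x)\leq j}E^g(R/I_x),\qquad \Tcal_j=\{G\in Tails(R):\Hom(G,\pi E_j)=0\}.
\]
Then
\[
\Dcal^{p,\leq 0}=\{F\in\Dcal^b(Tails(R)):H_0^i(F)\in\Tcal_j,\ \forall i>j\}\cap\Dcal^b(tails(R)).
\]}

The notation is that of \cite{Vi}. We have $X=Proj(R)$, and $I_x$ is the homogeneous prime ideal corresponding to the point $x$. The injective envelopes $E^g$ and the products are formed in the category $Gr(R)$ of graded modules and degree-preserving maps. The exact functor $\pi:Gr(R)\to Tails(R)$ is the quotient by the modules in which each element is killed by a power of the irrelevant ideal. By Serre's theorem (\cite{Se}, see also \cite{AZ}) we identify $Tails(R)$ with $Qcoh(X)$ in such a way that $\pi M$ is the sheaf associated with $M$. The image $tails(R)$ of the finitely generated modules then becomes $coh(X)$.

As in \cite{Vi}, we compare both sides of the equality with a condition on stalks. What changes is the way each comparison is made.

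For the right-hand side, \cite{Vi} proves that the modules $E_j$ are torsion-free, applies Gabriel's results on the right adjoint of $\pi$ to transfer morphisms from $Tails(R)$ to $Gr(R)$, and then uses a graded form of an annihilator criterion of Lambek and Michler (\cite{LM}). We keep the annihilator idea, but look only at the \textit{image} of a morphism to $\pi E_j$. Neither torsion-freeness nor the adjoint is then needed (lemma \ref{stalks}).

For the left-hand side, \cite{Vi} obtains one inclusion from a spectral sequence and the other from an induction along a finite locally free resolution, which is where smoothness enters. Both are replaced here by the computation of one cokernel (lemma \ref{top}). This is the well-known form of Nakayama's lemma for complexes (see, for example, \cite{Fo}), and we include its proof. These two lemmas give the theorem.

The theorem is accompanied in \cite{Vi} by the statement that the first subcategory on the right-hand side is an aisle, produced by repeated tilting in the sense of Happel, Reiten and Smal\o\ (\cite{HRS}). The proof of this occupies section 3 of \cite{Vi}, because coproducts, compact objects and subobjects must be followed through the successive hearts. We reverse the order of the argument. The aisle is constructed first, using one injective envelope in each degree, and the tilts are then recognised by a lemma of Polishchuk (\cite{Po}). For quasi-coherent sheaves, such aisles were first obtained by other means: the closest argument to ours is that of Kashiwara (\cite{Ka}, section 3), who also proceeds degree by degree but uses local cohomology. The repeated use of Polishchuk's lemma appears in the work of Fiorot, Mattiello and Tonolo (\cite{FMT}), and iterated tilts over commutative noetherian rings are studied by Pavon and Vit\'oria (\cite{PV}).

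Section 2 computes the torsion classes $\Tcal_j$. Section 3 deals with aisles and tilts, and is not needed for the theorem above. In section 4 we prove the theorem and then combine it with section 3.

\section{Torsion classes from graded injective modules}

Let $X=Proj(R)$ be as in the theorem. For a graded module $M$, the stalk of $\pi M$ at $x$ is the module $M_{(x)}$ of fractions $m/s$, where $m\in M$ and $s\in R\setminus I_x$ are homogeneous of equal degree. The functor $M\mapsto M_{(x)}$ is exact, and $(R/I_x)_{(x)}$ is the residue field $k(x)$.

We also note that the image of any morphism $\pi M\to\pi E$ has the form $\pi N$ for a graded submodule $N$ of $E$. Indeed, by the definition of a quotient category (\cite{Gab}), the morphism is represented by a map $M'\to E/E'$ with $\pi(M/M')=0=\pi E'$, and we may take for $N$ the preimage in $E$ of the image of this map.

\begin{lemma}\label{stalks}
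Let $Y$ be a subset of $X^{top}$ and $E=\prod_{x\in Y}E^g(R/I_x)$. An object $G$ of $Tails(R)$ satisfies $\Hom(G,\pi E)\neq 0$ if and only if $G_x\neq 0$ for some $x\in Y$.
\end{lemma}

\begin{proof}
A nonzero morphism $G\to\pi E$ has image $\pi N$ with $0\neq N\subseteq E$. For some $x\in Y$, the projection $N'$ of $N$ to $E^g(R/I_x)$ is nonzero. It meets the essential submodule $R/I_x$, so it contains the class $\bar{s}$ of a homogeneous element $s\notin I_x$. Thus $N'_{(x)}$ contains $\bar{s}/s=1\in k(x)$. Since $N'_{(x)}$ is a quotient of $G_x$, we get $G_x\neq 0$.

Conversely, write $G=\pi M$ and let $m/s$ be a nonzero element of $M_{(x)}$, with $x\in Y$. The annihilator of $m$ is then contained in $I_x$, so $m\mapsto\bar{s}$ defines a degree-preserving map $mR\to R/I_x$. By injectivity it extends to a map $f:M\to E^g(R/I_x)\subseteq E$. On stalks at $x$, the morphism $\pi f$ sends $m/s$ to $1\in k(x)\subseteq E_{(x)}$. Hence $\pi f\neq 0$.
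\end{proof}

Taking $Y=\{x:p(x)\leq j\}$, we obtain
\begin{equation}\label{classes}
\Tcal_j=\{G\in Qcoh(X):\ G_x=0\text{ for all $x$ with }p(x)\leq j\}.
\end{equation}

\section{t-structures via injective envelopes}

A \textit{torsion theory} in an abelian category $\Acal$ is a pair $(\Tcal,\Fcal)$ of strictly full subcategories such that $\Hom(\Tcal,\Fcal)=0$ and each object has a subobject in $\Tcal$, its \textit{torsion part}, with quotient in $\Fcal$. The torsion class $\Tcal$ is \textit{hereditary} if it is closed under subobjects.

Fix integers $a\leq b$ and a decreasing sequence $S=(\Tcal_j)_{j\in\Zbb}$ of hereditary torsion classes in $\Acal$, with $\Tcal_j=\Acal$ for $j<a$ and $\Tcal_j=0$ for $j\geq b$. Set
\[
\Dcal^{S,\leq 0}=\{F\in\Dcal^b(\Acal):\ H_0^i(F)\in\Tcal_{i-1},\ \forall i\in\Zbb\}.
\]
As $S$ is decreasing, it is equivalent to require $H_0^i(F)\in\Tcal_j$ for all $i>j$.

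If $J$ is injective in $\Acal$, morphisms to $J[-n]$ in $\Dcal^b(\Acal)$ are homotopy classes of chain maps, and $\Hom_\Acal(-,J)$ is exact. The functor $H_0^n$ therefore induces an isomorphism
\begin{equation}\label{injective}
\Hom_{\Dcal^b(\Acal)}(F,J[-n])\cong\Hom_\Acal(H_0^n(F),J).
\end{equation}

\begin{proposition}\label{aisle}
If $\Acal$ has injective envelopes, then $\Dcal^{S,\leq 0}$ is an aisle in $\Dcal^b(\Acal)$.
\end{proposition}

\begin{proof}
Write $\Ucal=\Dcal^{S,\leq 0}$. It is closed under summands, and $\Ucal[1]\subseteq\Ucal\subseteq\Dcal_0^{\leq b}$. Call a morphism \textit{good} if its cone lies in $\Ucal^\perp$. By the octahedral axiom, a composite of good morphisms is good. Given $F$, we must find a good morphism $U\to F$ with $U\in\Ucal$.

Suppose that $H_0^i(F)\in\Tcal_{i-1}$ for all $i<n$, as is automatic for $n=a+1$. Let $T$ be the torsion part of $H_0^n(F)$ with respect to $\Tcal_{n-1}$, and let $J$ be the injective envelope of $H_0^n(F)/T$. Since $\Tcal_{n-1}$ is hereditary, a torsion subobject of $J$ meets $H_0^n(F)/T$ trivially, and so is zero. Hence $\Hom(\Tcal_{n-1},J)=0$, and \eqref{injective} gives $J[-n]\in\Ucal^\perp$. Again by \eqref{injective}, the natural map $H_0^n(F)\to J$ lifts to a morphism $F\to J[-n]$, which we complete to a triangle
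\[
F'\longrightarrow F\longrightarrow J[-n]\longrightarrow F'[1].
\]
The morphism $F'\to F$ is good, and the cohomology sequence gives $H_0^i(F')\cong H_0^i(F)$ for $i<n$ and $H_0^n(F')\cong T$. Thus $H_0^i(F')\in\Tcal_{i-1}$ for all $i\leq n$.

Carrying out this step for $n=a+1,\dots,b$ in turn, we reach a good morphism $F''\to F$ with $H_0^i(F'')\in\Tcal_{i-1}$ for all $i\leq b$. Then $U=\tau_0^{\leq b}F''$ lies in $\Ucal$, and $U\to F''$ is good because its cone $\tau_0^{\geq b+1}F''$ lies in $(\Dcal_0^{\leq b})^\perp\subseteq\Ucal^\perp$.
\end{proof}

Let $\Vcal$ be an aisle with heart $\Bcal$ and cohomological functor $H^0_\Bcal$. The \textit{HRS-tilt} of $\Vcal$ at a torsion class $\Tcal$ of $\Bcal$ is $\{F\in\Vcal:H^0_\Bcal(F)\in\Tcal\}$ (\cite{HRS}). Tilts can be recognised by the following criterion, whose proof we recall.

\begin{lemma}[Polishchuk, \cite{Po}, lemma 1.1.2]\label{sandwich}
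If $\Wcal$ is an aisle with $\Vcal[1]\subseteq\Wcal\subseteq\Vcal$, then $\Bcal\cap\Wcal$ is a torsion class in $\Bcal$, and $\Wcal$ is the HRS-tilt of $\Vcal$ at this class.
\end{lemma}

\begin{proof}
For $B\in\Bcal$, take a triangle $W\to B\to Z\to W[1]$ with $W\in\Wcal\subseteq\Vcal$ and $Z\in\Wcal^\perp\subseteq(\Vcal[1])^\perp$. Then $Z\in\Vcal$, being an extension of $B$ and $W[1]$, and $W\in(\Vcal[1])^\perp$, being an extension of $Z[-1]$ and $B$. The triangle is therefore a short exact sequence in $\Bcal$, and $(\Bcal\cap\Wcal,\Bcal\cap\Wcal^\perp)$ is a torsion theory.

For $F\in\Vcal$ there is a triangle $V\to F\to H^0_\Bcal(F)\to V[1]$ with $V\in\Vcal[1]\subseteq\Wcal$. Since $\Wcal$ is closed under cones and extensions, $F\in\Wcal$ if and only if $H^0_\Bcal(F)\in\Wcal$.
\end{proof}

For $a\leq m\leq b$, define
\[
\Ucal_m=(\Dcal^{S,\leq 0}\cap\Dcal_0^{\leq m})[m]=\{F\in\Dcal_0^{\leq 0}:\ H_0^i(F)\in\Tcal_{i+m-1},\ \forall i\leq 0\}.
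\]
These subcategories of $\Dcal^b(\Acal)$ lead from $\Ucal_a=\Dcal_0^{\leq 0}$ to $\Ucal_b=\Dcal^{S,\leq 0}[b]$. The final shift disappears under the normalisation $b=0$ made in \cite{Vi}.

\begin{theorem}\label{tilts}
Assume that all the $\Ucal_m$ are aisles, which is the case if $\Acal$ has injective envelopes. Then, for $a\leq m<b$, the class $\Tcal_m$ is a torsion class in the heart $\Bcal_m$ of $\Ucal_m$, and $\Ucal_{m+1}$ is the HRS-tilt of $\Ucal_m$ at $\Tcal_m$.
\end{theorem}

\begin{proof}
If $\Acal$ has injective envelopes, proposition \ref{aisle}, applied with $\Tcal_j$ replaced by $0$ for $j\geq m$, shows that $\Ucal_m[-m]$ is an aisle, and hence so is $\Ucal_m$.

From the definition we read off
\[
\Ucal_m[1]=\Ucal_{m+1}\cap\Dcal_0^{\leq -1}\subseteq\Ucal_{m+1}\subseteq\Ucal_m.
\]
By lemma \ref{sandwich}, it remains to identify $\Bcal_m\cap\Ucal_{m+1}=\Ucal_{m+1}\cap(\Ucal_m[1])^\perp$ with $\Tcal_m$. It contains $\Tcal_m$, because $\Hom(\Dcal_0^{\leq -1},\Acal)=0$. Conversely, if $F$ belongs to it, then $\tau_0^{\leq -1}F\in\Ucal_m[1]$, so the canonical morphism $\tau_0^{\leq -1}F\to F$ is zero. This morphism induces isomorphisms on cohomology in negative degrees, whence $F\cong H_0^0(F)\in\Tcal_m$.
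\end{proof}

\begin{remark}
Theorem \ref{tilts} applies to every Grothendieck category, with no compactness condition on the torsion classes. This covers all the categories $Tails(R)$, commutative or not, to which theorem 3.13 of \cite{Vi} is applied in that paper. We do not reprove the abstract form of that theorem, which concerns AB4 categories and includes the cocompleteness of the heart, as it is not needed below.
\end{remark}

\section{Perverse coherent aisles through stalks}

We return to the scheme $X$ and the classes $\Tcal_j$ of section 2. The remaining ingredient is that passing to the residue field does not change the top degree of a complex.

\begin{lemma}\label{top}
Let $A$ be a commutative local ring with residue field $k$, and let $C$ be a bounded complex of $A$-modules with finitely generated cohomology. For any $d\in\Zbb$, we have $C\in\Dcal_0^{\leq d}$ if and only if $k\otimes_A^{\Lbb}C\in\Dcal_0^{\leq d}$.
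\end{lemma}

\begin{proof}
We may assume that $C$ is not acyclic. Let $n$ be the largest integer with $H_0^n(C)\neq 0$, and choose a free resolution $P$ of $C$, possibly unbounded below, with $P^i=0$ for $i>n$. Then $k\otimes_AP$ vanishes in degrees above $n$. Since $k\otimes_A-$ preserves cokernels, $H_0^n(k\otimes_AP)\cong k\otimes_AH_0^n(C)$, and this is nonzero by Nakayama's lemma. Both conditions therefore say that $n\leq d$.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be a perversity on a projective $\Kbb$-scheme $X$ whose homogeneous coordinate ring $R=\Gamma_*(X)$ is noetherian, connected, positively graded and generated in degree $1$. For $j\in\Zbb$, put
\[
E_j=\prod_{p(x)\leq j}E^g(R/I_x),\qquad \Tcal_j=\{G\in Tails(R):\Hom(G,\pi E_j)=0\}.
\]
Then
\[
\Dcal^{p,\leq 0}=\{F\in\Dcal^b(Tails(R)):H_0^i(F)\in\Tcal_j,\ \forall i>j\}\cap\Dcal^b(tails(R)).
\]
\end{theorem}

\begin{proof}
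For $F$ in $\Dcal^b(tails(R))=\Dcal^b(coh(X))$ we have
\begin{align*}
H_0^i(F)\in\Tcal_j\text{ for all }i>j
&\iff H_0^i(F)_x=0\text{ whenever }i>j\geq p(x)\\
&\iff F_x\in\Dcal_0^{\leq p(x)}\text{ for all }x\in X^{top}\\
&\iff k(x)\otimes^{\Lbb}_{O_{X,x}}F_x\in\Dcal_0^{\leq p(x)}\text{ for all }x\in X^{top}.
\end{align*}
The first equivalence is \eqref{classes}, the second holds because taking stalks is exact, and the third is lemma \ref{top}. The complex in the last line is $Li_x^*(F)$, so that line says that $F\in\Dcal^{p,\leq 0}$.
\end{proof}

\begin{remark}
Condition \eqref{perversity} was not used, so the equality holds for any function $p:X^{top}\to\Zbb$. The proof is also unchanged if $j$ runs only over the values of $p$.
\end{remark}

We finish with the interpretation by tilting. Since $X$ has finite dimension and finitely many irreducible components, \eqref{perversity} shows that $p$ has a minimum $a$ and a maximum $b$. The second part of the next statement is the only place where we use the theorem of Deligne, Arinkin and Bezrukavnikov quoted in the introduction.

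\begin{corollary}
Keep the hypotheses of theorem \ref{main} and let $S=(\Tcal_j)_{j\in\Zbb}$.
\begin{enumerate}
\item $\Dcal^{S,\leq 0}$ is an aisle in $\Dcal^b(Tails(R))$, and $\Dcal^{S,\leq 0}[b]$ is obtained from the standard aisle by successive HRS-tilts at $\Tcal_a,\dots,\Tcal_{b-1}$.
\item In $\Dcal^b(coh(X))$, the aisle $\Dcal^{p,\leq 0}[b]$ is obtained from the standard aisle by successive HRS-tilts at $\Tcal_a\cap coh(X),\dots,\Tcal_{b-1}\cap coh(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{classes}, each $\Tcal_j$ is closed under subobjects, quotients, extensions and coproducts, so it is a hereditary torsion class in the Grothendieck category $Qcoh(X)$. The same formula shows that $S$ is decreasing, with $\Tcal_j=Qcoh(X)$ for $j<a$ and $\Tcal_j=0$ for $j\geq b$. Grothendieck categories have injective envelopes (\cite{Gab}), so proposition \ref{aisle} and theorem \ref{tilts} apply.

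(2) As $X$ is noetherian, the classes $\Tcal_j\cap coh(X)$ are hereditary torsion classes in $coh(X)$. Let $\Ucal_m$ be the subcategories of $\Dcal^b(coh(X))$ attached to them in section 3. The function $p_m=\min(p,m)$ again satisfies \eqref{perversity}. By \eqref{classes}, its torsion classes are $\Tcal_j$ for $j<m$ and $0$ for $j\geq m$. Theorem \ref{main} thus gives $\Ucal_m=\Dcal^{p_m,\leq 0}[m]$, which is an aisle by \cite{ArBe}. Since $p_b=p$, theorem \ref{tilts} with $\Acal=coh(X)$ completes the proof.
\end{proof}

\end{document}
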